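# A short proof of the AJ conjecture for cables of the figure-eight knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruppe proved that the $(r,s)$-cable of the figure-eight knot satisfies the AJ conjecture when $|r|>4s$. We give a short proof that computes no recurrence for the cable. The specialization of the minimal recurrence is read off from three linear functionals, and minimality is a dimension count. A final section, not needed for Ruppe's theorem, removes the hypothesis $|r|>4s$.

## 1. Introduction

Let $J_K(n)\in\mathbb Z[t^{\pm1}]$ be the colored Jones polynomial of a zero-framed knot $K$. It is normalized to be $(t^{2n}-t^{-2n})/(t^2-t^{-2})$ for the unknot, and extended by $J_K(-n)=-J_K(n)$. Let $\alpha_K(t,M,L)$ be its recurrence polynomial [GL], and let $A_K(M,L)$ be the $A$-polynomial [CCGLS], including the factor $L-1$. Garoufalidis's AJ conjecture [G] asserts that $\alpha_K(-1,M,L)$ and $A_K(M,L)$ agree up to a nonzero factor depending only on $M$.

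Throughout, $E$ is the figure-eight knot, $r$ and $s$ are coprime integers with $s\ge2$, and $C$ is the $(r,s)$-cable of $E$.

**Theorem A** (Ruppe [R]). *If $|r|>4s$, then $C$ satisfies the AJ conjecture.*

**Theorem B.** *The same holds for every coprime pair $(r,s)$ with $s\ge 2$.*

**Previous work.** Tran [T1] independently proved Theorem A for $s=2$. Tran [T2] and Druivenga [D] treated $(r,2)$-cables of other knots, again excluding an interval of values of $r$. Ruppe and Zhang [RZ] treated most cables of torus knots. To my knowledge, Ruppe's is the only earlier proof of Theorem A for $s>2$, and the range $|r|<4s$ was open. A recent preprint [LLS] gives counterexamples to the AJ conjecture among Whitehead doubles.

**What is new.** Sections 2–4 prove Theorem A from the same four published formulas that Ruppe starts from. No lemma of [R] or [T1] is assumed. The simplifications are as follows.

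- Ruppe constructs a recurrence by solving a $(2s+3)\times(2s+4)$ linear system, with a separate elimination for $s=2$. He determines the rank by row reduction, and then identifies the specialized solution with a resultant. Here Proposition 3 replaces all of this: an operator of order at most three is forced to have three prescribed roots at $t=-1$.
- Both earlier proofs use the divisibility of specialized annihilators by $L-1$, which rests on the Melvin–Morton–Rozansky theorem [Le]. Here the root $1$ arises in the same way as the other two, and that theorem is not used.
- The earlier minimality proofs use exact degree formulas for the cable, a symmetry-and-breadth lemma excluding first-order recurrences, and an analysis of hypothetical shorter recurrences. Here one degree estimate and a dimension count suffice.

The telescoping identities of Section 4 come from [RZ] and [T1], and we reprove them. Comparing the growth of degrees is an idea used in [Le], [R] and [T1]. Using irreducibility at $t=-1$ to control a quantum recurrence is familiar from [Le] and [GK].

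## 2. Notation and standard facts

### Operators

Let $F=\mathbb C(t,M)$ and $\sigma(p)=p(t,t^2M)$. Let $\mathcal D$ be the ring of polynomials in $L$ over $F$, with $Lp=\sigma(p)L$. The *order* of an operator is its degree in $L$.

A *sequence* is a function $\mathbb Z\to\mathbb C(t)$, considered up to changing finitely many values. The ring $\mathcal D$ acts on sequences by
$$(py)(n)=p(t,t^{2n})\,y(n),\qquad (Ly)(n)=y(n+1).$$
We identify $p\in F$ with the sequence $p(t,t^{2n})$. Ignoring finitely many values does not affect minimal recurrences, because an exceptional value $n_0$ is removed by left multiplication by $M-t^{2n_0}$.

Let $\mathcal O\subset F$ be the discrete valuation ring of functions with no pole along $t=-1$. A bar denotes setting $t=-1$. This maps $\mathcal O$ onto $k=\mathbb C(M)$. Since $\overline{\sigma(p)}=\bar p$, it also gives a ring homomorphism from operators with coefficients in $\mathcal O$ to the commutative ring $k[L]$. We write $\doteq$ for equality up to a factor in $k^\times$.

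Call an operator $P$ *primitive* if its coefficients lie in $\mathcal O$ and $\bar P\ne0$. Every nonzero operator becomes primitive after multiplication by a suitable power of $t+1$. If $\dim_F\mathcal Dy$ is finite, let $\alpha_y$ be a primitive annihilator of $y$ of least order. It is unique up to a unit of $\mathcal O$, and
$$\operatorname{ord}\alpha_y=\dim_F\mathcal Dy .$$
The recurrence polynomial has coprime polynomial coefficients, so it is primitive. The AJ conjecture for $C$ therefore says that $\bar\alpha_{J_C}\doteq A_C$.

### Four known formulas

Put $\{n\}=t^{2n}-t^{-2n}$ and $x(n)=\{1\}J_E(n)$.

**(i) Habiro's formula** [H, Ma]. For $n\ge1$,
$$x(n)=\{n\}\sum_{l=0}^{n-1}\prod_{i=1}^{l}\bigl(t^{4n}+t^{-4n}-t^{4i}-t^{-4i}\bigr).$$
The extreme powers of $t$ occur only in the summand $l=n-1$. Hence, for $n\ne0$,
$$\text{the highest and lowest degrees of } x(n)\text{ are } \pm(4n^2-2|n|). \tag{1}$$

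**(ii) The recurrence of the figure-eight knot** ([G]; see also [CM, Proposition 4.4]). With $M=t^{2n}$,
$$\begin{aligned}
\{2n-1\}\,x(n+1)={}&\{2n\}\,(M^4+M^{-4}-M^2-M^{-2}-t^4-t^{-4})\,x(n)\\
&-\{2n+1\}\,x(n-1)+(M+M^{-1})\{2n-1\}\{2n+1\}.
\end{aligned}\tag{2}$$

**(iii) The cabling formula for $J$** [Mo, V]. We have $\{1\}J_C(n)=t^{-rs(n^2-1)}S(n)$, where $S$ is an odd function and, for $n\ge0$,
$$S(n)=\sum_{\substack{|j|<n\\ j\not\equiv n \ (\mathrm{mod}\ 2)}}g(j),\qquad g(j)=t^{rsj^2+2rj}\,x(sj+1). \tag{3}$$

**(iv) The cabling formula for $A$** [NZ, Section 2]. Put
$$\tau=M^{4s}+M^{-4s}-M^{2s}-M^{-2s}-2,\qquad
G=\begin{cases}M^{2r}L+1,& s=2,\\ M^{2rs}L^2-1,& s>2.\end{cases}$$
The $A$-polynomial of $E$ satisfies $A_E(M^s,X)\doteq(X-1)(X^2-\tau X+1)$. The cabling formula says that, up to a factor in $k^\times$, $A_C$ is the square-free part of
$$(L-1)\cdot\operatorname{Res}_X(X^2-\tau X+1,\;X^s-L)\cdot G.$$

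Fix $\lambda$ in an algebraic closure of $k$ with $\lambda+\lambda^{-1}=\tau$.

**Lemma 1.** *For every integer $j\neq0$ we have $\lambda^j\notin k$.*

*Proof.* With $z=M^{2s}+M^{-2s}$ we have $\tau-2=(z-3)(z+2)$. So $\tau^2-4$ has simple zeros where $z=3$, and it is not a square in $k$. Thus $\lambda$ and $\lambda^{-1}$ are conjugate over $k$. If $\lambda^j\in k$, then $\lambda^j=\lambda^{-j}$. This would make $\lambda$, and hence $\tau$, constant. ∎

By Lemma 1, and since $r\ne0$, the five elements $1$, $\lambda^{\pm s}$, $\pm M^{-rs}$ are distinct. So (iv) reads
$$A_C\doteq Q\,G,\qquad Q=(L-1)(L-\lambda^s)(L-\lambda^{-s}). \tag{4}$$

## 3. The factor $Q$

For $j\in\mathbb Z$ define the sequence $x_j(n)=x(sn+j)$. Replacing $n$ by $sn+j$ in (2) gives
$$x_{j+1}=a_jx_j-b_jx_{j-1}+c_j,\qquad Lx_j=x_{j+s}. \tag{5}$$
Here $a_j,b_j,c_j\in\mathcal O$, and their reductions do not depend on $j$:
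$$\bar a_j=\tau,\qquad \bar b_j=1,\qquad \bar c_j=c:=(M^s+M^{-s})(M^{2s}-M^{-2s})\neq0 .$$
Since $b_j$ is a unit of $\mathcal O$, the recurrence runs in both directions. Hence
$$\Lambda=\mathcal O+\mathcal Ox_0+\mathcal Ox_1\qquad\text{and}\qquad W=F+Fx_0+Fx_1$$
contain every $x_j$ and are stable under $L$.

**Lemma 2.** *The sequences $1,x_0,x_1$ are linearly independent over $F$.*

*Proof.* By (1), the degree of $x_0(n)$ grows quadratically in $n$. The degree of $p(t,t^{2n})$ is $O(n)$ for $p\in F^\times$. So $x_0\notin F$, and we need only exclude $\dim_F W/F=1$.

In that case write $x_j\equiv p_jy \pmod F$ with $p_j\in F$, where $y\in\{x_0,x_1\}$ is chosen so that $p_0,p_1\in\mathcal O$. This is possible because $\mathcal O$ is a valuation ring. By (5), all $p_j$ lie in $\mathcal O$ and $\bar p_{j+1}=\tau\bar p_j-\bar p_{j-1}$. So $d_j=\bar p_{j+1}-\lambda^{-1}\bar p_j$ satisfies $d_j=\lambda d_{j-1}$. Also $d_0\ne0$, since one of $p_0,p_1$ equals $1$ and $\lambda\notin k$.

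On the other hand, $Ly\equiv\mu y$ for some $\mu\in\mathcal O$. Then $p_{j+s}=\sigma(p_j)\mu$, so $d_s=\bar\mu\, d_0$. Therefore $\lambda^s=\bar\mu\in k$, contradicting Lemma 1. ∎

By Lemma 2, for each $e\in\{1,\lambda,\lambda^{-1}\}$ we may define $\varphi_e:\Lambda\to k(\lambda)$ by
$$\varphi_e(p+p_0x_0+p_1x_1)=\bar p\,\frac{e+e^{-1}-\tau}{c}+\bar p_0+\bar p_1e .$$
Either $e=1$ or $\varphi_e(1)=0$, so $e^j\varphi_e(1)=\varphi_e(1)$ for all $j$. It follows that $w_j=e^j$ satisfies
$$w_{j+1}=\tau w_j-w_{j-1}+c\,\varphi_e(1).$$
By (5), so does $w_j=\varphi_e(x_j)$, and the two solutions agree at $j=0,1$. Thus $\varphi_e(x_j)=e^j$ for all $j$. Checking on the basis $1,x_0,x_1$ now gives $\varphi_e(Ly)=e^s\varphi_e(y)$. Hence, for every operator $P$ with coefficients in $\mathcal O$,
$$\varphi_e(Py)=\bar P(e^s)\,\varphi_e(y)\qquad(y\in\Lambda). \tag{6}$$

**Proposition 3.** *Let $h\in\Lambda$ satisfy $\varphi_e(h)\ne0$ for all three values of $e$. Then $\alpha_h$ has order $3$, $\mathcal Dh=W$, and $\bar\alpha_h\doteq Q$.*

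*Proof.* Since $\mathcal Dh\subset W$, the order of $\alpha_h$ is at most $3$. Apply (6) to $\alpha_hh=0$. The nonzero polynomial $\bar\alpha_h$ then has the three distinct roots $1,\lambda^s,\lambda^{-s}$. All three claims follow. ∎

## 4. The factor $G$, and the proof of Theorem A

Put $f(n)=t^{-rsn^2}S(n)$. This differs from $J_C$ by a factor in $\mathbb C(t)^\times$, so it has the same annihilators. Put $H=t^{rs}M^{rs}L$, so that
$$(H^if)(n)=t^{-rsn^2}S(n+i).$$
From (3),
$$S(n+1)-S(n-1)=g(n)+g(-n).$$
When $s=2$ we have $g(-1-j)=-g(j)$, and (3) also gives
$$S(n+1)+S(n)=g(n).$$
Both identities hold for $n\geq 0$, and they extend to all $n$ because $S$ is odd. They give $Bf=h$, where
$$\begin{array}{lll}
B=H+1, & h=M^rx_1, & \text{if } s=2,\\[2pt]
B=H^2-1,\quad & h=H(M^rx_1-M^{-r}x_{-1}),\quad & \text{if } s>2.
\end{array}\tag{7}$$
In both cases $\bar B=G$ and $h\in\Lambda$. Moreover
$$\varphi_e(h)=\begin{cases}M^re,& s=2,\\ (-M)^{rs}e^s\,(M^re-M^{-r}e^{-1}),& s>2.\end{cases}\tag{8}$$
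These values are nonzero, because $r\ne0$ and $\lambda^2\notin k$. So Proposition 3 applies to $h$.

The next lemma is the only place where the hypothesis $|r|>4s$ is used.

**Lemma 4.** *Assume $|r|>4s$. If $s=2$, then $f\notin W$. If $s>2$, then neither of the sequences $y_\pm=(H\pm1)f$ lies in $W$.*

*Proof.* Let $v$ be the order of vanishing at $t=0$ if $r>0$, and at $t=\infty$ if $r<0$. Thus $v(t^r)=|r|$. By (1), every $y\in W$ satisfies
$$v(y(n))\ge-4s^2n^2-O(n)\qquad(n\to+\infty).$$
With $N=|sj+1|\ge1$, (1) also gives
$$v(g(j))=\Bigl(\frac{|r|}{s}-4\Bigr)(N^2-1)+2N-4 .$$
This equals $-2$ when $N=1$ and is larger otherwise. Now $N=1$ only for $j=0$ and, when $s=2$, for $j=-1$.

Let $n\ge1$. If $s=2$, the sum $S(n)$ contains exactly one term with $N=1$. If $s>2$, the same is true of $S(n+1)\pm S(n)$. So the $n$th term of each sequence in the statement has valuation $-|r|sn^2-2$. Since $|r|s>4s^2$, none of these sequences lies in $W$. ∎

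**Proof of Theorem A.** The operator $\alpha_hB$ is primitive and annihilates $f$. By Proposition 3 and (4), it has order $3+\operatorname{ord}B$ and
$$\overline{\alpha_hB}\doteq QG\doteq A_C.$$
It remains to show that this order is minimal. The space $\mathcal Df$ contains $\mathcal Dh=W$, which has dimension $3$. So it suffices to show that $\dim_F\mathcal Df/W\ge\operatorname{ord}B$.

For $s=2$ this is Lemma 4. For $s>2$, the elements $y_\pm\in\mathcal Df$ are nonzero modulo $W$, and (7) gives $Hy_\pm=\pm y_\pm+h$. Suppose $y_-\equiv py_+\pmod W$ with $p\in F^\times$. Applying $H$ gives $\sigma(p)=-p$. After multiplying $p$ by a power of $t+1$, we may take it to be a unit of $\mathcal O$. Then $\bar p=-\bar p$, which is absurd. So $y_+$ and $y_-$ are independent modulo $W$. ∎

## 5. Removing the hypothesis $|r|>4s$

Each sequence in Lemma 4 solves an equation $Hy=\varepsilon y+h$ with $\varepsilon=\pm1$, and $\varepsilon=-1$ when $s=2$. The following lemma can therefore replace Lemma 4 in the proof above, and this proves Theorem B.

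**Lemma 5.** *Let $(r,s)$ be any coprime pair with $s\ge2$. Let $\varepsilon=\pm1$, with $\varepsilon=-1$ if $s=2$. Then $Hy=\varepsilon y+h$ has no solution $y\in W$.*

At $t=-1$, a solution would need a pole where two components of the curve $A_C=0$ meet. We show that the difference equation allows no pole there. Controlling the poles of rational solutions is a classical idea of Abramov [A]. Crossings of components are also used in [LLS], with a different test based on residues, to constrain factorizations of recurrence operators.

*Proof.* Suppose $y\in W$ is a solution.

*Step 1: $y\in\Lambda$.* Otherwise choose the least $i>0$ with $y'=(t+1)^iy\in\Lambda$. Then $(H-\varepsilon)y'=(t+1)^ih$, so (6) gives
$$\bigl((-M)^{rs}e^s-\varepsilon\bigr)\varphi_e(y')=0.$$
The first factor is nonzero, so $\varphi_\lambda(y')=\varphi_1(y')=0$. Write $y'=p+p_0x_0+p_1x_1$. The vanishing of $\varphi_\lambda(y')$ gives $\bar p_0=\bar p_1=0$, and that of $\varphi_1(y')$ then gives $\bar p=0$. So $y'\in(t+1)\Lambda$, contradicting the choice of $i$.

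*Step 2: a meeting point.* Choose $\zeta\ne\pm1$ with $\zeta^s=\varepsilon$. We claim that there is $m\in\mathbb C^\times$ with
$$m^{4s}\ne1,\qquad \ell+\ell^{-1}=\tau(m),\qquad\text{where }\ell=\zeta(-m)^{-r}. \tag{9}$$

On the unit circle, $\psi(M)=\tau(M)-2\operatorname{Re}\bigl(\zeta(-M)^{-r}\bigr)$ is real and continuous. Since $2s\nmid r$, we can choose $m_0$ with $m_0^{2s}=-1$ and $\zeta(-m_0)^{-r}\ne1$. Then $\tau(m_0)=2$, so $\psi(m_0)>0$. At $m_1=m_0\exp\bigl(\pi\sqrt{-1}/(4s)\bigr)$ we have $\tau(m_1)=-4$, so $\psi(m_1)<0$. Hence $\psi$ has a zero $m$ on the short open arc from $m_0$ to $m_1$. On this arc $M^{4s}\neq1$, which proves (9).

*Step 3: $y$ has no pole at this point.* Let $R\subset\mathcal O$ be the ring of rational functions regular at $(t,M)=(-1,m)$. It is stable under $\sigma$. Since $m^{4s}\ne1$, formula (2) shows that $a_j,b_j^{\pm1},c_j\in R$. So $\Gamma=R+Rx_0+Rx_1$ contains every $x_j$, is stable under $H$, and contains $h$. We claim that $y\in\Gamma$.

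Consider the ideal $I=\{d\in\mathbb C[t,M]: dy\in\Gamma\}$. If $d\in I$, then
$$\sigma(d)(\varepsilon y+h)=H(dy)\in\Gamma,$$
so $\sigma(d)\in I$. The polynomial
$$d^*=\frac{\sigma(d)-d}{t^2-1}$$
therefore satisfies $(t^2-1)d^*y\in\Gamma$, and $d^*y\in\Lambda$ by Step 1.

If $p\in\mathcal O$ and $(t^2-1)p\in R$, then the numerator of $(t^2-1)p$ is divisible by $t+1$, so $p\in R$. Applying this to the three coordinates of $d^*y$ shows that $d^*\in I$. Checking on monomials gives $\overline{d^*}=M\,\partial\bar d/\partial M$.

By Step 1, some $d\in I$ has $\bar d\ne0$. If $\bar d(m)=0$, replacing $d$ by $d^*$ lowers the order of this zero by one. Repeating, we find $d\in I$ with $d(-1,m)\ne0$. This is a unit of $R$, so $y\in\Gamma$.

*Step 4: evaluation.* Put $u=(-M)^r\lambda$. By (6) and (8),
$$(u^s-\varepsilon)\,\varphi_\lambda(y)=\varphi_\lambda(h)=
\begin{cases}\pm u,& s=2,\\ \pm u^s(u-u^{-1}),& s>2.\end{cases}$$
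By Step 3, all factors lie in the ring $\bar R[\lambda]\cong\bar R[X]/(X^2-\tau X+1)$, where $\bar R\subset k$ is the ring of functions regular at $m$. By (9), this ring has a homomorphism to $\mathbb C$ with $M\mapsto m$ and $\lambda\mapsto\ell$. It sends $u$ to $\zeta$. The left side maps to $0$ because $\zeta^s=\varepsilon$. The right side does not, because $\zeta\ne0,\pm1$. This contradiction proves Lemma 5, and with it Theorem B. ∎

## References

[A] S. A. Abramov, *Rational solutions of linear difference and q-difference equations with polynomial coefficients*, Programming and Computer Software 21 (1995), 273–278.

[CM] L. Charles and J. Marché, *Knot state asymptotics I: AJ conjecture and abelian representations*, Publ. Math. IHÉS 121 (2015), 279–322; arXiv:1107.1645.

[CCGLS] D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, *Plane curves associated to character varieties of 3-manifolds*, Invent. Math. 118 (1994), 47–84.

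[D] N. Druivenga, *The AJ-conjecture for cables of two bridge knots*, arXiv:1412.1053.

[G] S. Garoufalidis, *On the characteristic and deformation varieties of a knot*, Geom. Topol. Monogr. 7 (2004), 291–309.

[GK] S. Garoufalidis and C. Koutschan, *Irreducibility of q-difference operators and the knot $7_4$*, Algebr. Geom. Topol. 13 (2013), 3261–3286.

[GL] S. Garoufalidis and T. T. Q. Lê, *The colored Jones function is q-holonomic*, Geom. Topol. 9 (2005), 1253–1293.

[H] K. Habiro, *On the colored Jones polynomials of some simple links*, RIMS Kōkyūroku 1172 (2000), 34–43.

[Le] T. T. Q. Lê, *The colored Jones polynomial and the A-polynomial of knots*, Adv. Math. 207 (2006), 782–804.

[LLS] J. Li, Y. Li and H.-Y. Sun, *Whitehead doubles and the failure of the AJ conjecture*, arXiv:2611.24826.

[Ma] G. Masbaum, *Skein-theoretical derivation of some formulas of Habiro*, Algebr. Geom. Topol. 3 (2003), 537–556.

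[Mo] H. R. Morton, *The coloured Jones function and Alexander polynomial for torus knots*, Math. Proc. Cambridge Philos. Soc. 117 (1995), 129–135.

[NZ] Y. Ni and X. Zhang, *Detection of knots and a cabling formula for A-polynomials*, Algebr. Geom. Topol. 17 (2017), 65–109; arXiv:1411.0353.

[R] D. Ruppe, *The AJ-conjecture and cabled knots over the figure eight knot*, arXiv:1405.3887.

[RZ] D. Ruppe and X. Zhang, *The AJ-conjecture and cabled knots over torus knots*, J. Knot Theory Ramifications 24 (2015), 1550051.

[T1] A. T. Tran, *On the AJ conjecture for cables of the figure eight knot*, New York J. Math. 20 (2014), 727–741.

[T2] A. T. Tran, *On the AJ conjecture for cable knots*, Fund. Math. 237 (2017); arXiv:1412.2731.

[V] R. van der Veen, *A cabling formula for the colored Jones polynomial*, arXiv:0807.2679.
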